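\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Big Ramsey degrees beyond $\omega^\omega$:\\ a Ramsey theorem for the epsilon numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Countable ordinals from $\omega^\omega$ on have infinite big Ramsey degrees because their tuples can interlace
  in infinitely many ways. We prove that interlacing is the only obstruction in a countable $\eps$-number:
  each interlacing form, in each dimension, has big Ramsey degree~1. This property characterizes the $\eps$-numbers among
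  the countable powers of $\omega$ above~$\omega^2$. As a consequence we find the exact number of colors that can be forced on
  the $r$-element subsets of every copy of $\omega^n$ in all countable scattered chains. This extends Galvin's square bracket theorem of 1971
  to all dimensions for countable chains, and shows that it is best possible.

  \bigskip

  \noindent \textbf{AMS Subj.\ Classification (2020): 05D10, 03E02, 03E10}
\end{abstract}

\section{Introduction}

For chains $C$ and $D$ write $C \longrightarrow (D)^r_{k,t}$ if every coloring of the $r$-element subsets of $C$ with $k$ colors
takes at most $t$ colors on some copy of $D$. The \emph{big Ramsey degree} $T(r, C)$ is the least $t$ such that
$C \longrightarrow (C)^r_{k,t}$ for all finite $k$, and is $\infty$ if there is no such~$t$.
Ma\v sulovi\'c and \v Sobot located the point where these numbers become infinite for ordinals.

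\begin{THM}[\cite{MS}]
  Let $\alpha$ be a countable ordinal and $2 \le r < \omega$. Then $T(r, \alpha) < \infty$ if and only if $\alpha < \omega^\omega$.
\end{THM}

The finite side of this dichotomy is now well understood. The exact degrees were computed by Boyland, Gasarch, Hurtig and
Rust~\cite{BGHR}, and the characterization was extended to all countable chains in~\cite{M, DMN}.
The infinite side rests on a coloring of Galvin. Write $C \longrightarrow [\alpha_0, \alpha_1, \ldots]^r$ if for every
coloring of the $r$-element subsets of $C$ by the indices $0, 1, \ldots$ there is an index $i$ and a copy of $\alpha_i$ that omits the color~$i$.

\begin{THM}[Galvin 1971, see \cite{EH, T}]\label{thm.galvin}
  If $C$ is a scattered chain with no uncountable well-ordered subset then
  $C \not\longrightarrow [\omega, \omega^2, \omega^2, \omega^3, \omega^3, \ldots]^2$.
\end{THM}

This exhibits infinitely many unavoidable colors, but it does not say whether there are others. In this paper we ask whether
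a Ramsey theorem survives beyond $\omega^\omega$ once these colors are taken into account.

Represent $\omega^\rho$ as the set of leaves of a well-founded tree, and enumerate the nodes of the tree in order type $\omega$.
Then $r$ leaves give $r$ branches which take turns in growing. The \emph{form} of the tuple records the order of the turns,
and forgets how long each turn lasts (see Section~\ref{sec.forms}). There are only countably many forms. Our main result is

\bigskip

\noindent
\textbf{Theorem} (Theorem~\ref{thm.main})\textbf{.} {\slshape
  Let $\alpha = \omega^\rho$ where $3 \le \rho < \omega_1$.

  $(a)$ Every copy of $\alpha$ in $\alpha$ contains the range of an embedding $\alpha \hookrightarrow \alpha$ that preserves the forms of all tuples.

  $(b)$ If $\alpha$ is an $\eps$-number, that is, if $\omega^\alpha = \alpha$, then every finite coloring of the tuples of a given form
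  is constant on some copy of~$\alpha$.

  $(c)$ If $\alpha$ is not an $\eps$-number then the conclusion of $(b)$ fails for a form of 4-tuples.}

\bigskip

In the terminology of Hubi\v cka and Zucker~\cite{HZ}, the forms are a recurrent expansion of a countable $\eps$-number which satisfies the
infinite Ramsey theorem. They do for $\eps_0$ what Devlin's types~\cite{D} do for the rationals, except that there are infinitely many
of them in each dimension. Since every countable ordinal lies below a countable $\eps$-number, we obtain a Ramsey theorem for copies of an
arbitrary countable ordinal.

The main result turns partition problems into counting problems. Let $t(n, r)$ be the number of proper forms on $r$ of depth at most $n$,
as defined in Section~\ref{sec.forms}. In particular, $t(n, 2) = 2n - 1$.

\bigskip

\noindent
\textbf{Theorem} (Corollary~\ref{cor.brackets})\textbf{.} {\slshape
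  Let $r \ge 2$ and let $n_0, n_1, \ldots$ be a nonempty finite or infinite sequence of positive integers. Then
  $C \not\longrightarrow [\omega^{n_0}, \omega^{n_1}, \ldots]^r$ holds for every countable scattered chain $C$ if and only if,
  for every $n$, at most $t(n, r)$ terms of the sequence are $\le n$.}

\bigskip

\noindent
The exponents $1, 2, 2, 3, 3, \ldots$ in Theorem~\ref{thm.galvin} meet this bound for every $n$. So no term can be added to Galvin's list
and no exponent can be lowered. We also determine the finite ordered hypergraphs $H$ such that $\beta \longrightarrow (\omega^n, H)^r$ for some
countable ordinal $\beta$ (Corollary~\ref{cor.hyper}). For $r = 2$ every finite graph has this property, by the
theorem of Erd\H os and Milner~\cite{EM}.

The idea of sorting tuples by their interlacing is not new. For pairs, the form is essentially the oscillation count behind
Theorem~\ref{thm.galvin}. The closest positive result known to us is Larson's proof~\cite{L} of
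$\omega^\omega \longrightarrow (\omega^\omega, m)^2$, from which we borrow the word ``form''. She makes a coloring constant on each form of pairs
of sequences of different lengths, which corresponds to pairs of branches that separate at the root. Schipperus~\cite{S} studies
interlacing patterns of pairs in larger ordinals. The difficulty in our setting is that branches may separate at any node, and a coloring
can see the ranks of the nodes at which the turns end. We remove this dependence at all nodes at once, one turn at a time.
Each turn costs one exponential in the rank of the tree, which is why the $\eps$-numbers appear.

Section~\ref{sec.prelim} fixes the notation for trees. In Section~\ref{sec.forms} we introduce forms and the embeddings that preserve them.
Section~\ref{sec.conv} contains the thinning lemma, and Section~\ref{sec.main} the proof of the main result.
The applications are in Section~\ref{sec.exact}, and Section~\ref{sec.conclusion} describes the limits of the method.

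\section{Preliminaries}
\label{sec.prelim}

By $\tp(X)$ we denote the order type of a well-ordered set $X$. We identify $r$-element subsets of a chain with increasing $r$-tuples, and assume
that $r \ge 2$. The natural (Hessenberg) sum of ordinals is denoted by $\oplus$. It is strictly increasing in each argument,
and the ordinals below $\omega^\xi$ are closed under it.

A \emph{tree of rank $0$} is a single node, called a \emph{leaf}. For $0 < \rho < \omega_1$, a \emph{tree of rank $\rho$} consists of a root
and its children, ordered from left to right in type $\omega$, where the $i$th child is the root of a tree of rank $\rho_i$.
Here $\rho_i = \sigma$ for all $i$ if $\rho = \sigma + 1$, while $0 < \rho_0 < \rho_1 < \ldots$ is cofinal in $\rho$ if $\rho$ is a limit.
By induction, the leaves of a tree of rank $\rho$, ordered from left to right, have order type~$\omega^\rho$.

Let $Z$ be such a tree. For a node $s$ let $Z_s$ be the subtree with root $s$, and $\rk(s)$ the rank of $Z_s$.
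The last common node of the branches leading to leaves $x$ and $y$ is denoted by $x \wedge y$.
If $s_0, s_1, \ldots$ are the children of $s$, the sets $\bigcup_{i \ge n} Z_{s_i}$, $n < \omega$, are the \emph{tails} of $s$.
The only tail of a leaf is the empty set.

A \emph{clock} is an injection $\tau : Z \to \omega$ such that $\tau(s) < \tau(t)$ whenever $t$ is a child of $s$ or a sibling to the right of~$s$.
Clocks exist, because these requirements generate a partial order in which every node has finitely many predecessors.
All our trees come with a clock, and the words \emph{earlier} and \emph{later} refer to it.
For each $\rho$ we fix an arbitrary tree of rank $\rho$ with an arbitrary clock, and identify $\omega^\rho$ with its set of leaves.

For $S \subseteq Z$ and $s \in S$ define, by recursion on $\rk(s)$,
$$
  \rk_S(s) = \min_{U \text{ a tail of } s} \; \sup\{\rk_S(t) + 1 : t \in S \cap U\},
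$$
and let $\hgt(S) = \sup\{\rk_S(s) + 1 : s \in S\}$. These are the Cantor--Bendixson rank and height of $S$ for the topology in which
the tails of $s$ are its basic punctured neighborhoods. Note that $\rk_S(s)$ depends only on $S \cap Z_s$, that it is monotone in $S$, and that $\rk_Z(s) = \rk(s)$.
Moreover,
$$
  \rk_S(s) = \min\{\hgt(S \cap U) : U \text{ is a tail of } s\}.
$$
Thus $\rk_S(s) \ge \xi$ if and only if for each $\eta < \xi$ every tail of $s$ contains a $t \in S$ with $\rk_S(t) \ge \eta$.

\begin{LEM}\label{lem.type-rank}
  Let $X$ be a set of leaves of $Z$ and let $S = \{s \in Z : X \cap Z_s \ne \varnothing\}$. If $\tp(X \cap Z_t) \ge \omega^\xi$ then
  $\rk_S(s) \ge \xi$ for some $s \in S \cap Z_t$.
\end{LEM}
\begin{proof}
  We use induction on $\xi$, the case $\xi = 0$ being trivial. Let $\xi > 0$ and take an $s \in Z_t$ of the least rank with
  $\tp(X \cap Z_s) \ge \omega^\xi$. Then $s$ is not a leaf, and $\tp(X \cap Z_c) < \omega^\xi$ for each child $c$ of $s$.
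  Let $\eta < \xi$. Infinitely many children $c$ satisfy $\tp(X \cap Z_c) \ge \omega^\eta$, for otherwise
  $\tp(X \cap Z_s) \le \delta + \omega^\eta < \omega^\xi$ for some $\delta < \omega^\xi$.
  By the induction hypothesis, every tail of $s$ then contains a node $s' \in S$ with $\rk_S(s') \ge \eta$.
\end{proof}

\section{Forms}
\label{sec.forms}

Let $\bar x = (x_1 < \ldots < x_r)$ be leaves of a tree. Consider the nodes, other than the root, that lie on the branch to at least one $x_i$.
The \emph{label} of such a node $s$ is $\{i : x_i \in Z_s\}$. List these nodes in the order of the clock and cut the list into maximal blocks with a constant label.
The blocks are the \emph{turns} of $\bar x$, and the sequence of their labels is the \emph{form of} $\bar x$.

A \emph{form on $r$} is a finite sequence $w = (I_1, \ldots, I_\ell)$ of nonempty intervals of $\{1, \ldots, r\}$, called \emph{letters}, such that:
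\begin{itemize}
\item[(F1)] consecutive letters are distinct;
\item[(F2)] if $g < h$ then $I_g \supseteq I_h$ or $I_g \cap I_h = \varnothing$;
\item[(F3)] every singleton occurs as a letter;
\item[(F4)] if $i < j$ then the first letter that contains exactly one of $i$, $j$ contains~$i$.
\end{itemize}
The form of a tuple has these properties. Indeed, (F2) holds because two nodes with intersecting labels lie on one branch, and (F4)
holds because the child of $x_i \wedge x_j$ leading to $x_i$ is earlier than the child leading to~$x_j$.

The \emph{depth} of a form is the largest number of its letters, counted with repetitions, that contain one and the same index.
For each $r$ and $n$ there are finitely many forms on $r$ of depth at most $n$.
The \emph{full letter} $\{1, \ldots, r\}$ can occur only in the first position. A form is \emph{proper} if it has no full letter, and
the \emph{proper part} of a form is obtained by deleting the full letter if it is present.
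Let $t(n, r)$ be the number of proper forms on $r$ of depth at most~$n$.

\begin{EX}\label{ex.count}
  We omit braces and commas inside letters. The proper forms on 2 are
  $$
    (1,2),\quad (1,2,1),\quad (1,2,1,2),\quad (1,2,1,2,1),\quad (1,2,1,2,1,2),\quad \ldots
  $$
  Their depths are $1, 2, 2, 3, 3, \ldots$, so $t(n, 2) = 2n - 1$.
  Among the proper forms on 3 of depth at most 2 there are 15 whose letters are all singletons, 6 that contain the letter $12$, such as
  $(12, 3, 1, 2, 3)$, and 4 that contain the letter $23$. So $t(2, 3) = 25$.
\end{EX}

\begin{LEM}\label{lem.realize}
  In a tree of rank $\rho$ every form of depth at most $\rho$ is the form of a tuple of leaves. If $\rho$ is finite, no other forms occur.
\end{LEM}
\begin{proof}
  The second claim holds because every branch of a tree of finite rank $\rho$ has $\rho$ nodes besides the root.

  For the first, let $w = (I_1, \ldots, I_\ell)$. Put tokens $1, \ldots, r$ on the root and read $w$ from left to right.
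  We keep each token on a node whose rank is at least the number of unread letters that contain it.
  When we come to $I_h$, all the tokens in $I_h$ are on the same node by (F2). Move them to a child of this node which has a large enough rank
  and is later than all the nodes visited so far. If $I_h$ is the last letter containing some $i$, then $I_h = \{i\}$ by (F2) and (F3), and we
  move the token $i$ on at once to a leaf $x_i$. By (F4) we have $x_1 < \ldots < x_r$.
  The nodes visited at step $h$ have the label $I_h$, so by (F1) the form of $\bar x$ is~$w$.
\end{proof}

The next lemma provides all the embeddings that we need.

\begin{LEM}\label{lem.embed}
  Let $Y$ be a tree of rank $\xi > 0$, let $S \subseteq Z$, and let $s \in S$ satisfy $\rk_S(s) \ge \xi$.
  For each $t \in S$ let $\lambda(t)$ be a leaf of $Z_t$. Then there is a map $e : Y \to S$ sending the root to $s$, with
  $e(Y_t) \subseteq Z_{e(t)}$ for all $t \in Y$, such that the map $E(x) = \lambda(e(x))$ on the leaves of $Y$ has the following properties:

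  $(i)$ $E$ is increasing, and $E(x) \wedge E(y) = e(x \wedge y)$ for $x \ne y$;

  $(ii)$ if $s$ is the root of $Z$ then $E(\bar x)$ has the same form as $\bar x$;

  $(iii)$ if $s$ is not the root of $Z$ then the form of $E(\bar x)$ is the full letter followed by the proper part of the form of~$\bar x$.

  Moreover, the values of $e$ are chosen in the order of the clock of $Y$, and if $t$ is a child of $p$ we may require $e(t)$ to lie in any tail of $e(p)$
  specified in terms of the values chosen before.
\end{LEM}
\begin{proof}
  We keep $\rk_S(e(t)) \ge \rk(t)$. To begin with, declare the nodes on the path from the root of $Z$ to $s$ to be used.
  Let $t$ be the next node of $Y$ and let $p$ be its parent. Since $\rk_S(e(p)) > \rk(t)$, there are infinitely many children $c$ of $e(p)$ such that
  $Z_c$ contains a node $t' \in S$ with $\rk_S(t') \ge \rk(t)$. Take such a $c$ which lies in the specified tail and is later than all the used nodes, and put $e(t) = t'$.
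  The \emph{segment} of $t$ is the path from $c$ to $e(t)$, extended to $\lambda(e(t))$ if $t$ is a leaf. Declare its nodes to be used.

  If $t_1$ is earlier than $t_2$ then the whole segment of $t_1$ is earlier than the whole segment of $t_2$.
  In particular, the segments of the children of $p$ start at distinct children of $e(p)$, in the same left-to-right order. This gives $(i)$.

  The branch to $E(x)$ consists of the path to $s$, followed by the segments of the non-root nodes on the branch to $x$. Hence the labelled list of nodes
  for $E(\bar x)$ arises from the list for $\bar x$ in two steps. Each node is replaced by its segment, with the same label. Then the non-root nodes
  on the path to $s$ are put in front, with the full label. This gives $(ii)$ and $(iii)$.
\end{proof}

\section{Making colorings of nodes converge}
\label{sec.conv}

Our first lemma is a version of the topological pigeonhole principle for ordinals (see \cite{B, H}). We include its short proof.

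\begin{LEM}\label{lem.pigeon}
  $\hgt(A \cup B) \le \hgt(A) \oplus \hgt(B)$ for all $A, B \subseteq Z$. Consequently, if a set of height at least $\omega^\xi$ is split into finitely many pieces,
  then one of the pieces has height at least~$\omega^\xi$.
\end{LEM}
\begin{proof}
  We use induction on $\hgt(A) \oplus \hgt(B)$. Let $s \in A \cup B$, say $s \in A$. Choose a tail $U$ of $s$ with
  $\hgt(A \cap U) = \rk_A(s) < \hgt(A)$. By the induction hypothesis,
  $$
    \rk_{A \cup B}(s) \le \hgt((A \cup B) \cap U) \le \hgt(A \cap U) \oplus \hgt(B \cap U) < \hgt(A) \oplus \hgt(B).
  $$
  Since $s$ was arbitrary, the inequality follows.
\end{proof}

A function $g$ from $Z$ to a finite set \emph{converges on} $S \subseteq Z$ if every $s \in S$ has a tail $U$ such that $g$ takes at most one value on $S \cap U$.
If $\rk_S(s) > 0$ then $S$ meets every tail of $s$, so this value exists and is unique. We call it the \emph{limit} of $g$ at $s$ along $S$.
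Note that $g$ takes this value at all the nodes of $S \cap U$, whatever their rank.

\begin{LEM}\label{lem.converge}
  Let $g_0, g_1, \ldots$ be functions from $Z$ to finite sets, let $S \subseteq Z$, and let $s \in S$ satisfy $\rk_S(s) \ge \omega^\xi$.
  Then there is an $S' \subseteq S \cap Z_s$ such that $s \in S'$, $\rk_{S'}(s) \ge \xi$, and every $g_n$ converges on~$S'$.
\end{LEM}
\begin{proof}
  We use induction on $\xi$, for all $S$ and $s$ at once. For $\xi = 0$ take $S' = \{s\}$.
  Let $\xi > 0$ and choose $\xi_0 \le \xi_1 \le \ldots < \xi$ with $\sup_j (\xi_j + 1) = \xi$.

  We construct distinct children $c_0, c_1, \ldots$ of $s$, nodes $t_j$ and sets $S_j \subseteq S \cap Z_{c_j}$. At step $j$ take a tail $U$ of $s$ that misses
  $c_0, \ldots, c_{j-1}$. Then $\hgt(S \cap U) \ge \omega^\xi$. By Lemma~\ref{lem.pigeon} there is an $A \subseteq S \cap U$ of height at least $\omega^\xi$
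  on which $g_0, \ldots, g_j$ are constant. As $\omega^{\xi_j} < \omega^\xi$, some $t_j \in A$ has $\rk_A(t_j) \ge \omega^{\xi_j}$.
  Let $c_j$ be the child of $s$ with $t_j \in Z_{c_j}$. The induction hypothesis gives an $S_j \subseteq A \cap Z_{t_j}$ such that $t_j \in S_j$,
  $\rk_{S_j}(t_j) \ge \xi_j$, and every $g_n$ converges on~$S_j$.

  For $j \ge n$ the function $g_n$ is constant on $S_j$. By a diagonal argument there is an infinite $J \subseteq \omega$ such that, for each $n$,
  this constant is the same for all but finitely many $j \in J$. Put
  $$
    S' = \{s\} \cup \bigcup_{j \in J} S_j.
  $$
  Every tail of $s$ contains all but finitely many of the $t_j$, so $\rk_{S'}(s) \ge \xi$. Each $g_n$ satisfies the convergence condition at $s$ by the choice of $J$.
  It satisfies the condition at $t \in S_j$, $j \in J$, because $S' \cap Z_t = S_j \cap Z_t$.
\end{proof}

\section{The main result}
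\label{sec.main}

Call an embedding $E : \alpha \hookrightarrow \alpha$ \emph{form-preserving} if $E(\bar x)$ has the same form as $\bar x$ for all tuples $\bar x$ of all lengths.
Say that a form $w$ is \emph{Ramsey in $\alpha$} if for every finite coloring of the tuples of form $w$ there is an $X \subseteq \alpha$ with $\tp(X) = \alpha$
in which all the tuples of form $w$ have the same color.

\begin{THM}\label{thm.main}
  Let $\alpha = \omega^\rho$ where $3 \le \rho < \omega_1$.

  $(a)$ For every $X \subseteq \alpha$ with $\tp(X) = \alpha$ there is a form-preserving embedding $\alpha \hookrightarrow \alpha$ with range in~$X$.

  $(b)$ If $\alpha$ is an $\eps$-number then every form is Ramsey in~$\alpha$.

  $(c)$ If every form on 4 is Ramsey in $\alpha$ then $\alpha$ is an $\eps$-number.
\end{THM}
\begin{proof}
  Let $Z$ be the tree of $\alpha$ and let $o$ be its root.

  \medskip

  $(a)$ Let $S = \{s : X \cap Z_s \ne \varnothing\}$. By Lemma~\ref{lem.type-rank} some $s \in S$ has $\rk_S(s) \ge \rho$, and $s = o$ because $\rk_S(s) \le \rk(s)$.
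  Apply Lemma~\ref{lem.embed} with $Y = Z$, choosing $\lambda(t) \in X \cap Z_t$.

  \medskip

  $(b)$ Here $\rho = \omega^\rho$. Let $w = (I_1, \ldots, I_\ell)$ be a form on $r$ and let $\chi$ color the tuples of form $w$ with colors $0, \ldots, k-1$.
  For $t \in Z$ let $\lambda(t)$ be the leftmost leaf of $Z_t$. For $\bar s \in Z^r$ and $I \subseteq \{1, \ldots, r\}$ let $\bar s[I, t]$ be the tuple
  obtained by replacing $s_i$ with $t$ for all $i \in I$.

  Working backwards through $w$, we define functions $F_\ell, \ldots, F_0 : Z^r \to k$ and sets $Z = S_\ell \supseteq \ldots \supseteq S_0$ such that
  $o \in S_h$ and $\rk_{S_h}(o) \ge \rho$. The function $F_h$ will predict the color of a tuple from the nodes reached after its first $h$ turns. Let
  $$
    F_\ell(\bar s) = \chi(\lambda(s_1), \ldots, \lambda(s_r))
  $$
  if the right-hand side is defined, and $F_\ell(\bar s) = 0$ otherwise. Given $F_h$ and $S_h$ with $h \ge 1$, consider the countably many functions
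  $$
    g_{h, \bar s}(t) = F_h(\bar s[I_h, t]), \qquad \bar s \in Z^r.
  $$
  Since $\rk_{S_h}(o) \ge \rho = \omega^\rho$, Lemma~\ref{lem.converge} gives an $S_{h-1} \subseteq S_h$ with $\rk_{S_{h-1}}(o) \ge \rho$ on which all of them converge.
  Let $F_{h-1}(\bar s)$ be the limit of $g_{h, \bar s}$ at the node $s_{\min I_h}$ along $S_{h-1}$, provided that this node belongs to $S_{h-1}$ and has positive rank there.
  Otherwise let $F_{h-1}(\bar s) = 0$.

  Now apply Lemma~\ref{lem.embed} with $Y = Z$, $S = S_0$ and $s = o$. When $e(t)$ is to be chosen for a child $t$ of $p$, specify a tail $U$ of $e(p)$ such that:
  \begin{itemize}
  \item[$(*)$]
    for every $1 \le h \le \ell$ and every $r$-tuple $\bar s$ of values of $e$ chosen before, $g_{h, \bar s}$ is equal on $S_0 \cap U$ to its limit at $e(p)$ along $S_{h-1}$.
  \end{itemize}
  This is possible because there are only finitely many such functions, $S_0 \subseteq S_{h-1}$, and $e(p)$ has positive rank in $S_0$. We obtain a form-preserving embedding $E$.

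  Let $\bar x$ have the form $w$. For $0 \le h \le \ell$ let $p^h_i$ be the last node on the branch to $x_i$ that belongs to one of the first $h$ turns of $\bar x$, or $o$ if there is no such node.
  Thus $\bar p^{\,0} = (o, \ldots, o)$ and $\bar p^{\,\ell} = \bar x$. We claim that
  $$
    F_h(e(\bar p^{\,h})) = F_{h-1}(e(\bar p^{\,h-1})) \quad\text{for } 1 \le h \le \ell.
  $$
  The $h$th turn is a path, say from $t$ to $t' \in Z_t$. Let $p$ be the parent of $t$. Then $p^{h-1}_i = p$ for all $i \in I_h$, and $\bar p^{\,h} = \bar p^{\,h-1}[I_h, t']$.
  All the nodes of $\bar p^{\,h-1}$ are earlier than $t$, so $\bar s = e(\bar p^{\,h-1})$ was one of the tuples considered in $(*)$ when $e(t)$ was chosen.
  Also, $e(t') \in S_0 \cap Z_{e(t)} \subseteq S_0 \cap U$. Therefore $F_h(e(\bar p^{\,h})) = g_{h, \bar s}(e(t'))$ equals the limit of $g_{h, \bar s}$ at $e(p) = s_{\min I_h}$,
  which is $F_{h-1}(\bar s)$. This proves the claim.

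  It follows that
  $$
    \chi(E(\bar x)) = F_\ell(e(\bar x)) = F_0(o, \ldots, o),
  $$
  which does not depend on $\bar x$. Since $E$ is form-preserving, every tuple of form $w$ in its range is $E(\bar x)$ for some $\bar x$ of form $w$. So the range of $E$ is the required copy.

  \medskip

  $(c)$ Consider the forms
  $$
    w = (12, 34, 1, 2, 3, 4) \quad\text{and}\quad w' = (1234, 12, 34, 1, 2, 3, 4).
  $$
  Color a 4-tuple by the symbol $<$, $=$ or $>$ that holds between $\rk(x_1 \wedge x_2)$ and $\rk(x_3 \wedge x_4)$.
  By the assumption and $(a)$ there is a form-preserving embedding on whose range the color is constant for $w$. Pulling the coloring back along this embedding and using the assumption for $w'$,
  we find a copy $X$ of $\alpha$ on which the color is constant for $w$ and constant for $w'$. Take $e$ and $E$ for this $X$ as in the proof of $(a)$, and put $d(s) = \rk(e(s))$.
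  Then $d$ strictly decreases along branches.

  Call $(s, t)$ a \emph{test pair at $p$} if $s$ is a child of $p$, the node $t$ lies in the subtree of a child of $p$ to the right of $s$, and neither $s$ nor $t$ is a leaf.
  Given such a pair, choose successively late children of $s$ and of $t$, as in Lemma~\ref{lem.realize}, to get leaves with $x_1 \wedge x_2 = s$ and $x_3 \wedge x_4 = t$
  whose form is $w$ if $p = o$ and $w'$ if $p \ne o$. The color of $E(\bar x)$ is the relation between $d(s)$ and $d(t)$.
  So this relation is the same for all the test pairs at $o$, and the same for all the test pairs at the other nodes.

  At a node $p$ with $\rk(p) \ge 3$ the relation has to be $<$. It is not $>$, since $d$ would then decrease along the infinite sequence of children of $p$.
  It is not $=$, since there are test pairs $(s, t)$ and $(s, t')$ at $p$ where $t'$ is a child of $t$, and $d(t') < d(t)$.

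  In particular, $d$ increases along the children of $o$, so $\rho$ is infinite. Hence some node other than $o$ has rank at least 3, and $d(s) < d(t)$ holds for all test pairs.
  Now let $u$ and $t$ be nodes of rank 1 with $u$ to the left of $t$. Let $p$ be their last common ancestor and let $s$ be the child of $p$ with $u \in Z_s$.
  Then $d(u) \le d(s) < d(t)$. So $d$ embeds the nodes of rank 1, ordered from left to right, into $\rho$.
  Every leaf is a child of a node of rank 1, so the order type $\gamma$ of these nodes satisfies $\omega \cdot \gamma = \omega^\rho$. As $\rho$ is infinite, $\gamma = \omega^\rho$.
  Therefore $\omega^\rho \le \rho$, and $\alpha = \rho$ is an $\eps$-number.
\end{proof}

Form-preserving embeddings can be composed, so parts $(a)$ and $(b)$ give the following.

\begin{COR}\label{cor.canonical}
  Let $\alpha$ be a countable $\eps$-number and let $n < \omega$. For every finite coloring $\chi$ of the $r$-element subsets of $\alpha$ there is a form-preserving
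  embedding $E : \alpha \hookrightarrow \alpha$ such that, for tuples $\bar x$ whose form has depth at most $n$, the color $\chi(E(\bar x))$ depends only on the form of $\bar x$. \qed
\end{COR}

\section{The exact number of colors}
\label{sec.exact}

\begin{THM}\label{thm.exact}
  $(a)$ The $r$-element subsets of any countable scattered chain can be colored by proper forms so that, for every $n \ge 1$,
  every subset of order type $\omega^n$ receives all the proper forms of depth at most~$n$.

  $(b)$ $\eps_0 \longrightarrow (\omega^n)^r_{k,\, t(n,r)}$ for all positive integers $n$ and~$k$.
\end{THM}
\begin{proof}
  $(a)$ First let the chain be an ordinal $\beta$. Regard it as an initial segment of some $\omega^\rho$, and color each tuple by the proper part of its form.
  Let $X \subseteq \beta$ have order type $\omega^n$. By Lemmas~\ref{lem.type-rank} and~\ref{lem.embed}, the leaves of a tree of rank $n$ embed into $X$ in a way that preserves
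  proper parts of forms. Now apply Lemma~\ref{lem.realize}.

  Let $C$ be an arbitrary countable scattered chain. By Hausdorff's theorem (see~\cite{R}), $C$ is built from single points by finite sums, $\omega$-sums and $\omega^*$-sums.
  So $C$ is the chain of leaves of a rooted tree with no infinite branch in which the children of each node are ordered in a finite type, in type $\omega$ or in type $\omega^*$.
  Reversing the order of the children at each $\omega^*$-node turns $C$ into a countable ordinal $\beta$. We use the above coloring of $\beta$.

  It suffices to show that every $X \subseteq C$ of order type $\omega^n$ has a subset of order type $\omega^n$ in which any two branches separate at an $\omega$-node,
  since on such a subset the two orders agree. This is trivial for $n = 0$. For $n > 0$ descend to a node whose subtree meets $X$ in type $\omega^n$, while the subtrees of its children meet $X$ in smaller types.
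  Infinitely many of these subtrees meet $X$, and $X$ is well-ordered, so the node is an $\omega$-node. As in Lemma~\ref{lem.type-rank}, infinitely many of the subtrees
  meet $X$ in type at least $\omega^{n-1}$. Apply the induction hypothesis in each of them.

  \medskip

  $(b)$ Given a coloring, take $E$ from Corollary~\ref{cor.canonical} for depth $n + 1$. Let $Z$ be the tree of $\eps_0$ and let $s$ be a non-root node of infinite rank.
  By Lemma~\ref{lem.embed}~$(iii)$ with $S = Z$, and by Lemma~\ref{lem.realize}, there is a set $X$ of leaves of $Z_s$ of order type $\omega^n$ in which the form of every $r$-tuple is the full letter
  followed by a proper form of depth at most $n$. Then $E(X)$ receives at most $t(n, r)$ colors.
\end{proof}

\begin{COR}\label{cor.brackets}
  Let $n_0, n_1, \ldots$ be a nonempty finite or infinite sequence of positive integers. If $|\{i : n_i \le n\}| \le t(n, r)$ for every $n \ge 1$, then
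  $$
    C \not\longrightarrow [\omega^{n_0}, \omega^{n_1}, \ldots]^r
  $$
  for every countable scattered chain $C$. Otherwise $\eps_0 \longrightarrow [\omega^{n_0}, \omega^{n_1}, \ldots]^r$.
\end{COR}
\begin{proof}
  Suppose that the inequalities hold. Treating the indices in the order of increasing $n_i$, we can choose distinct proper forms $w_i$ such that $w_i$ has depth at most $n_i$.
  In the coloring of Theorem~\ref{thm.exact}~$(a)$ rename $w_i$ to $i$, and all the other forms to 0. Every copy of $\omega^{n_i}$ then receives the color~$i$.

  Otherwise there are an $n$ and a set $J$ of $t(n, r) + 1$ indices with $n_i \le n$. Given a coloring of $\eps_0$, merge all the colors outside $J$ into one.
  By Theorem~\ref{thm.exact}~$(b)$ some copy of $\omega^n$ omits a color $i \in J$, and this copy contains a copy of~$\omega^{n_i}$.
\end{proof}

Let $H$ be an $r$-uniform hypergraph on $\{1, \ldots, m\}$, where $m \ge r$. Write $\beta \longrightarrow (\omega^n, H)^r$ if every coloring of the $r$-element subsets of $\beta$ with
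colors 0 and 1 has a copy of $\omega^n$ in color 0, or an order-preserving copy of $H$ all of whose edges have color 1.
The \emph{restriction} of a form on $m$ to a set $J$ of indices is obtained by intersecting its letters with $J$, deleting empty letters, merging consecutive equal letters,
and renumbering $J$. The form of a subtuple is the corresponding restriction of the form of the tuple.

\begin{COR}\label{cor.hyper}
  For $n \ge 1$ the following are equivalent:

  $(1)$ $\eps_0 \longrightarrow (\omega^n, H)^r$;

  $(2)$ $\beta \longrightarrow (\omega^n, H)^r$ for some countable ordinal $\beta$;

  $(3)$ for every proper form $w$ on $r$ of depth at most $n$ there is a form on $m$ whose restriction to each edge of $H$ has the proper part~$w$.
\end{COR}
\begin{proof}
  Clearly $(1)$ implies $(2)$. Assume $(2)$ and let $w$ be given. Regard $\beta$ as an initial segment of some $\omega^\rho$, and give the color 1 to exactly those tuples whose form has the proper part $w$.
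  By the proof of Theorem~\ref{thm.exact}~$(a)$ there is no copy of $\omega^n$ in color 0. So there is a copy of $H$ in color 1, and the form of its vertex set witnesses~$(3)$.

  Assume $(3)$ and let $\chi$ be a coloring of $\eps_0$ with colors 0 and 1. Take $E$, $s$ and $X$ as in the proof of Theorem~\ref{thm.exact}~$(b)$.
  If $E(X)$ is not entirely of color 0, there is a proper form $w$ of depth at most $n$ such that $\chi(E(\bar x)) = 1$ for every tuple $\bar x$ of leaves of $Z_s$ whose form has the proper part $w$.
  Let $v$ be a form on $m$ given by $(3)$. Since $s$ has infinite rank, Lemmas~\ref{lem.realize} and~\ref{lem.embed} give $m$ leaves of $Z_s$ whose form has the same proper part as $v$.
  Their image under $E$ is a copy of $H$ in color~1.
\end{proof}

\section{Concluding remarks}
\label{sec.conclusion}

The bound on the depth in Corollary~\ref{cor.canonical} cannot be dropped, even for pairs.

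\begin{EX}
  Let $\alpha$ be a countable $\eps$-number. For a leaf $x$ let $c(x)$ be the child of the root leading to $x$. Give a pair $x < y$ the color 1 if its form has more than $\tau(c(x))$ letters,
  and the color 0 otherwise. Given a copy of $\alpha$, take an embedding $E$ into it as in the proof of Theorem~\ref{thm.main}~$(a)$.
  Let $s$ be a child of the root of infinite rank. The node $c(E(x))$ is the same for all the leaves $x$ of $Z_s$; call it $s^*$.
  By the proof of Lemma~\ref{lem.realize}, every proper form on 2 is realized by a pair with $x \in Z_s$.
  Choose $\ell \ge 2$ with $\ell > \tau(s^*)$, and then another child $t$ of the root, of infinite rank, with $\tau(t^*) \ge \ell$.
  The proper form with $\ell$ letters then occurs in the copy with both colors.
\end{EX}

For this reason our results do not settle Erd\H os's problem of determining the countable ordinals with $\alpha \longrightarrow (\alpha, 3)^2$ (see~\cite{S}), which involves all forms at once.
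Nor do we classify the colorings of the ordinals above $\omega^\omega$ that are not $\eps$-numbers. Theorem~\ref{thm.main}~$(c)$ shows that in such a power of $\omega$
some forms split into several unavoidable classes. We expect that in every countable ordinal each form splits into only finitely many, but we have not proved this.

\end{document}
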